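\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm, amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Olo}{\mathcal{O}}
\newcommand{\slgrp}{\mathrm{SL}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\title{Tame sets from a single Lie bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

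\begin{abstract}
We give a short proof of the theorem of Andrist and Ugolini that connected complex linear algebraic groups of dimension at least two contain tame sets. One non-zero Lie bracket produces such a set in any non-abelian connected complex Lie group. We also determine exactly which connected complex Lie groups contain tame sets.
\end{abstract}

\maketitle

\section{Introduction}

Rosay and Rudin \cite{RR} showed in 1988 that, for $n>1$, the points of a discrete sequence on a line in $\CC^n$ can be rearranged at will by holomorphic automorphisms of $\CC^n$. Andrist and Ugolini turned this property into a definition that makes sense on every complex manifold.

\begin{definition}[\cite{AU19}]
An infinite, closed and discrete subset $A$ of a complex manifold $X$ is \emph{(strongly) tame} if each injection $A \to A$ is the restriction of a holomorphic automorphism of $X$. It is \emph{very tame} with respect to a holomorphic volume form if these automorphisms can be taken to preserve the form.
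\end{definition}

A weaker notion is due to Winkelmann \cite{W17}; here tame always means strongly tame. Automorphisms of a group are biholomorphic self-maps, and need not respect the group law.

The main theorem of \cite{AU19} states that, apart from $\CC$ and $\CC^\ast$, every non-trivial connected complex linear algebraic group contains a tame set. Its proof uses Mostow's decomposition and finite coverings to reduce to products and to simple groups. A simple group is then treated through a homomorphism from $\slgrp_2(\CC)$, an explicit computation in $\slgrp_2(\CC)$, and quotient varieties for unipotent actions.

Later work went further, again by means of structure theory. The theorem was extended to quotients by reductive subgroups in \cite{AU22}, through a reduction to $\slgrp_2(\CC)$ and its homogeneous spaces. Winkelmann \cite{W19} used quotients by algebraic subgroups to characterize the tame sets in groups without non-trivial characters. Recently Dvorsky \cite{D26} obtained such a characterization for affine homogeneous spaces of semisimple groups with connected stabilizer, using highest weight functions and two solvable subgroups.

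For the existence theorem much less is needed. If $\xi$ and $\eta$ belong to the Lie algebra of the group, then $x \mapsto \Ad(x)\eta$ is invariant under right multiplication by $\exp(t\eta)$, and $x \mapsto \Ad(x^{-1})\xi$ is invariant under left multiplication by $\exp(s\xi)$. At the identity, the derivative of either map along the other one-parameter subgroup is $[\xi,\eta]$. If this bracket is not zero, we can change $s$ and $t$ in the product $\exp(s\xi)\exp(t\eta)$ one after the other, and this gives a tame set. Only abelian groups remain, and there the coordinate functions do the same job.

Several ingredients are borrowed. Composing interpolating shears is the method of \cite{RR}, and shears on general manifolds were studied by Varolin \cite{V99}. Lemma~\ref{lem-shears} below is a variant of the arguments for products and for commuting flows in \cite{AU19}, where left and right multiplications are also combined on $\slgrp_2(\CC)$. Sequences whose self-injections are realized by just two flows appear in \cite{D26}. T\'oth and Varolin \cite{TV00} used the adjoint representation in their work on shears and the density property of semisimple groups. Our contribution is the observation that any non-zero bracket supplies both invariant functions, so that a non-abelian group does not have to be decomposed at all.

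Section~\ref{sec-basic} contains the shear construction, and Section~\ref{sec-sl2} illustrates it on $\slgrp_2(\CC)$. In Section~\ref{sec-existence} we prove the theorem of Andrist and Ugolini (Theorem~\ref{thm-main}). The entire proof consists of Lemma~\ref{lem-shears}, Proposition~\ref{prop-bracket} and the paragraph following the theorem. Besides the definitions of $\exp$ and $\Ad$, it uses Liouville's theorem, interpolation in one variable, and the list of connected abelian linear algebraic groups.

The remaining results are by-products. The tame set can be made very tame (Corollary~\ref{cor-volume}), and Section~\ref{sec-non} classifies the connected complex Lie groups, Stein or not, that contain a tame set.

\section{Basic construction}
\label{sec-basic}

We recall the classical interpolation theorem \cite[Theorem~15.13]{Rudin}: if $z_n \in \CC$ are pairwise distinct with $|z_n| \to \infty$, and $w_n \in \CC$ are arbitrary, then some entire function takes the value $w_n$ at $z_n$ for all $n$.

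\begin{lemma}
\label{lem-shears}
Let $X$ be a complex Lie group, let $\alpha, \beta \colon (\CC,+) \to X$ be holomorphic homomorphisms, and let $p, q \in \Olo(X)$. Suppose that
\begin{enumerate}[\rm (i)]
\item $p(x\beta(t)) = p(x)$ and $q(\alpha(s)x) = q(x)$ for all $x \in X$ and $s,t \in \CC$;
\item neither $p \circ \alpha$ nor $q \circ \beta$ is constant.
\end{enumerate}
Then $X$ contains a tame set.
\end{lemma}

\begin{proof}
For entire functions $f$ and $g$, consider the holomorphic maps
\[
L_f(x) = \alpha\bigl(f(q(x))\bigr) \cdot x, \qquad
R_g(x) = x \cdot \beta\bigl(g(p(x))\bigr).
\]
By (i) we have $q \circ L_f = q$ and $p \circ R_g = p$. Hence they are automorphisms of $X$, with inverses $L_{-f}$ and $R_{-g}$.

By (ii) and Liouville's theorem, $p \circ \alpha$ and $q \circ \beta$ are unbounded. Choose $s_n, t_n \in \CC$ such that the moduli of
\[
u_n = p(\alpha(s_n)) \quad \text{and} \quad v_n = q(\beta(t_n))
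\]
increase strictly to infinity. Put $x_{m,n} = \alpha(s_m)\beta(t_n)$. By (i),
\[
p(x_{m,n}) = u_m, \qquad q(x_{m,n}) = v_n .
\]
In particular the points $x_{n,n}$ are distinct and leave every compact set, so $A = \{ x_{n,n} : n \in \NN \}$ is infinite, closed and discrete.

Let $\ell \colon \NN \to \NN$ be injective. The numbers $u_{\ell(n)}$ are again distinct and tend to infinity, so there are entire functions with
\[
f(v_n) = s_{\ell(n)} - s_n, \qquad g(u_{\ell(n)}) = t_{\ell(n)} - t_n \qquad (n \in \NN).
\]
Then
\[
x_{n,n} \stackrel{L_f}{\longmapsto} x_{\ell(n),n} \stackrel{R_g}{\longmapsto} x_{\ell(n),\ell(n)}
\]
for all $n$. Thus $A$ is tame.
\end{proof}

\section{Special Linear Group}
\label{sec-sl2}

The following example is not needed later, but it shows where the functions $p$ and $q$ will come from.

\begin{example}
In $\slgrp_2(\CC)$ write
\[
x = \begin{pmatrix} a & b \\ c & d \end{pmatrix}, \qquad
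\xi = \begin{pmatrix} 0 & 1 \\ 0 & 0 \end{pmatrix}, \qquad
\eta = \begin{pmatrix} 0 & 0 \\ 1 & 0 \end{pmatrix},
\]
and let $\alpha(s) = \exp(s\xi)$, $\beta(t) = \exp(t\eta)$. The matrix $\xi\eta - \eta\xi$ has upper left entry $1$. We take for $p$ and $q$ the same entry of $x \eta x^{-1}$ and of $x^{-1} \xi x$, namely
\[
p(x) = bd, \qquad q(x) = cd .
\]
Right multiplication by $\beta(t)$ fixes the second column, and left multiplication by $\alpha(s)$ fixes the second row, so (i) holds. Moreover $p(\alpha(s)) = s$ and $q(\beta(t)) = t$. With $s_n = t_n = n$, the proof of Lemma~\ref{lem-shears} shows that
\[
\left\{ \begin{pmatrix} 1+n^2 & n \\ n & 1 \end{pmatrix} \,:\, n \in \NN \right\}
\]
is tame.
\end{example}

\section{Existence results}
\label{sec-existence}

We write $\Ad$ for the adjoint representation of a complex Lie group $X$ on its Lie algebra $\mathfrak{g}$. For a matrix group, $\Ad(x)\eta = x \eta x^{-1}$. In general $\Ad$ is holomorphic and $\Ad(\exp \xi) = e^{\ad \xi}$, where $(\ad \xi)\eta = [\xi,\eta]$.

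\begin{proposition}
\label{prop-bracket}
Every non-abelian connected complex Lie group $X$ contains a tame set.
\end{proposition}

\begin{proof}
Since $X$ is connected and not abelian, there are $\xi, \eta \in \mathfrak{g}$ with $[\xi,\eta] \neq 0$. Take a linear form $\lambda$ on $\mathfrak{g}$ with $\lambda([\xi,\eta]) = 1$, and set
\begin{align*}
\alpha(s) &= \exp(s\xi), & p(x) &= \lambda\bigl(\Ad(x)\eta\bigr), \\
\beta(t) &= \exp(t\eta), & q(x) &= \lambda\bigl(\Ad(x^{-1})\xi\bigr).
\end{align*}
Condition (i) of Lemma~\ref{lem-shears} holds because $\Ad(\beta(t))\eta = \eta$ and $\Ad(\alpha(-s))\xi = \xi$. Condition (ii) holds because
\[
(p \circ \alpha)'(0) = \lambda([\xi,\eta]) = 1, \qquad
(q \circ \beta)'(0) = \lambda(-[\eta,\xi]) = 1 . \qedhere
\]
\end{proof}

\begin{theorem}[Andrist--Ugolini]
\label{thm-main}
Let $X$ be a non-trivial connected complex linear algebraic group that is not isomorphic to $\CC$ or $\CC^\ast$. Then $X$ contains a tame set.
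\end{theorem}

\begin{proof}
By Proposition~\ref{prop-bracket} we may assume that $X$ is abelian. A connected abelian complex linear algebraic group is isomorphic to $\CC^k \times (\CC^\ast)^m$ for some $k, m \geq 0$, see \cite[\S\S 4, 7, 8]{Borel}, and the hypothesis says that $k+m \geq 2$. Let $p$ and $q$ be the first two coordinates. Let $\alpha$ and $\beta$ be the one-parameter subgroups of the first and of the second factor, given by $t \mapsto t$ for a factor $\CC$ and by $t \mapsto e^t$ for a factor $\CC^\ast$. Multiplication by $\beta(t)$ changes only the second coordinate, and multiplication by $\alpha(s)$ only the first. Each of $p \circ \alpha$ and $q \circ \beta$ is the identity or the exponential function. Hence Lemma~\ref{lem-shears} applies.
\end{proof}

\begin{remark}
A tame set in the identity component of a group is tame in the whole group: extend the automorphisms by the identity on the other components. So every complex linear algebraic group of dimension at least two contains a tame set, whether it is connected or not.
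\end{remark}

\begin{cor}
\label{cor-volume}
In Proposition~\ref{prop-bracket} and Theorem~\ref{thm-main}, the set can be chosen very tame with respect to a left-invariant holomorphic volume form $\omega$.
\end{cor}

\begin{proof}
We first arrange that right multiplication by $\beta(t)$ preserves $\omega$. In the abelian case this is automatic. In the non-abelian case, the plane spanned by $\xi$ and $\eta$ contains a non-zero vector on which the linear form $\tr \circ \ad$ vanishes, and every basis of this plane has non-zero bracket. So we may take $\tr \ad \eta = 0$. Then $\det \Ad(\beta(t)) = 1$, which is the required invariance.

The vector fields $V$ and $W$ with flows $x \mapsto \alpha(s)x$ and $x \mapsto x\beta(t)$ now have zero $\omega$-divergence. The automorphisms $L_f$ and $R_g$ are the time-one maps of $f(q)V$ and $g(p)W$. These fields have zero divergence too, since $Vq = Wp = 0$ and $\dive(hV) = h \dive V + Vh$ for $h \in \Olo(X)$, and likewise for $W$.
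\end{proof}

\section{Non-existence results}
\label{sec-non}

A connected abelian complex Lie group $T$ is called \emph{toroidal} if $\Olo(T) = \CC$; the trivial group is allowed. By the theorem of Remmert and Morimoto \cite[Section~1.1]{AK}, every connected abelian complex Lie group is isomorphic to $\CC^k \times (\CC^\ast)^m \times T$ with $T$ toroidal.

\begin{theorem}
\label{thm-classification}
A connected complex Lie group $X$ contains no tame set if and only if it is isomorphic to $T$, $\CC \times T$ or $\CC^\ast \times T$ for a toroidal group $T$.
\end{theorem}

\begin{proof}
If $X$ is not on this list, then it is either non-abelian or of the form $\CC^k \times (\CC^\ast)^m \times T$ with $k+m \geq 2$. In the first case Proposition~\ref{prop-bracket} gives a tame set. In the second case the proof of Theorem~\ref{thm-main} applies without change.

Conversely, suppose that a toroidal group $T = \CC^n/\Gamma$, with $\Gamma$ a discrete subgroup, contains a tame set $A$. After a translation, $0 \in A$. In the invariant trivialization of the tangent bundle, the differential of an automorphism of $T$ is a matrix of holomorphic functions on $T$, hence constant. An automorphism fixing $0$ therefore lifts to a linear map of $\CC^n$ that sends $\Gamma$ into $\Gamma$. The countable group $\Gamma$ spans $\CC^n$, for otherwise a non-zero linear form would descend to $T$. So only countably many automorphisms fix $0$. But uncountably many permutations of $A$ fix $0$, a contradiction.

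Finally, suppose that $A$ is tame in $X = B \times T$, where $B$ is $\CC$ or $\CC^\ast$, and let $\pi \colon X \to B$ be the projection. Two points lie in the same fibre of $\pi$ exactly when no holomorphic function separates them. Hence every automorphism of $X$ permutes the fibres and induces an automorphism of $B$, which is a M\"obius transformation. Any pair of distinct points of $A$ can be sent to any other such pair, so $\pi|_A$ is either constant or injective. If it is constant, then $A$ is tame in a fibre, which we have just excluded. If it is injective, a transposition of $A$ induces a M\"obius transformation that has infinitely many fixed points and is not the identity. This is impossible as well.
\end{proof}

Taking $T$ trivial shows that the exceptions in Theorem~\ref{thm-main} are necessary.

\section{Open Questions}

Our proof uses multiplication on both sides. On a quotient $G/R$, right multiplication is only available for elements that normalize $R$.

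\begin{question}
Can the existence of tame sets in the homogeneous spaces of \cite{AU22} also be proved without decomposing the group?
\end{question}

Tame sets in a Stein manifold with the density property are unique up to automorphisms \cite{AU19}. Theorem~\ref{thm-classification} provides tame sets in many groups to which this result does not apply.

\begin{question}
In which connected complex Lie groups can any two tame sets be mapped onto each other by an automorphism?
\end{question}

\end{document}
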